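\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oo}{\mathfrak{o}}
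\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title{Polynomials with no zeros on the tridisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the sums of squares formula for polynomials with no zeros
on the bidisk holds for every polynomial with no zeros on the open
tridisk, provided the polynomial is reflected at a large enough degree.
Nothing is assumed about zeros on the boundary. Three is the largest
dimension in which this is true: in four or more variables a single
boundary zero can rule out the formula at every degree. This settles,
for polydisks, a question of Grinshpan, Kaliuzhnyi-Verbovetskyi,
Vinnikov and Woerdeman. For polynomials with no zeros on the closed
polydisk we prove that two of the degrees need not be raised at all. As
an application, every rational inner function on the tridisk has finite
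Schur-Agler norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\in\C[z_1,\dots,z_d]$ have no zeros on the open polydisk $\D^d$.
For each multi-index $n\ge\deg p$ we can form the \emph{reflection at
degree $n$},
\[
\tilde p(z)=z^n\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)}.
\]
We say that $p$ has a \emph{decomposition at degree $n$} if there are
vector polynomials $\mathbf A_j$ with $\deg\mathbf A_j\le n-e_j$ and
\begin{equation}\label{sos}
|p(z)|^2-|\tilde p(z)|^2=\sum_{j=1}^d(1-|z_j|^2)\,|\mathbf A_j(z)|^2 .
\end{equation}
Here $e_j$ is the $j$th standard basis vector. We also write
$\one=(1,\dots,1)$.

When $d=1$ this is the Christoffel-Darboux formula. When $d=2$ a
decomposition exists at every degree $n\ge\deg p$. This goes back to
Kummert \cite{Ku89a}, Cole-Wermer \cite{CW99} and Geronimo-Woerdeman
\cite{GW04}. Our starting point is the main theorem of Knese \cite{K10},
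which proves the formula with these degree bounds in the presence of
boundary zeros, and singles out a unique decomposition. In three
variables the boundary zeros can be far more complicated.

\begin{example}\label{ex}
The polynomial $p=2-z_1-z_2-z_3+z_1z_2z_3$ has no zeros on $\D^3$ and no
factor in common with its reflection. It vanishes on all three
coordinate lines through $(1,1,1)$. At degree $(1,1,1)$,
\[
|p|^2-|\tilde p|^2=\sum_{j=1}^3(1-|z_j|^2)\prod_{k\ne j}|1-z_k|^2 .
\]
The three squares vanish on three different pairs of these lines.
\end{example}

By \cite{CW99,K11a}, a decomposition exists exactly when
$\phi=\tilde p/p$ is in the \emph{Schur-Agler class}, meaning that
$\|\phi(T)\|\le1$ for all $d$-tuples $T$ of commuting strict
contractions. Since von Neumann's inequality fails for $d\ge3$, there
need not be a decomposition at degree $\deg p$; see
\cite[Example 5.1]{GKW13}. One can still ask for a decomposition at a
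higher degree, which amounts to multiplying $\phi$ by a monomial. Our
main theorem determines the dimensions in which this always succeeds.

\begin{theorem}\label{main}\
\begin{enumerate}
\item If $p\in\C[z_1,z_2,z_3]$ has no zeros on $\D^3$, then there is an
$n^0$ such that $p$ has a decomposition at every degree $n\ge n^0$.
\item For every $d\ge4$ there is a polynomial whose only zero in $\cD^d$
is $(1,\dots,1)$ and which has no decomposition at any degree.
\end{enumerate}
\end{theorem}

Theorem \ref{mainfull} is a more precise form of item (1). In the
absence of boundary zeros every dimension is allowed, and two of the
degrees may be left alone.

\begin{theorem}\label{closed}
Let $d\ge3$ and let $p$ have no zeros on $\cD^d$. Then $p$ has a
decomposition at every degree $n\ge\deg p$ for which $n_3,\dots,n_d$ are
sufficiently large.
\end{theorem}

Three degrees cannot be left alone, as one sees by regarding the example
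from \cite{GKW13} as a polynomial in $d$ variables.

\begin{remark}
Here is what was known. For polynomials with no zeros on the
\emph{closed} tridisk, the formula was proved at degree $(1,1,1)$ by
Kummert \cite{Ku89b} and at degree $(n_1,1,1)$ by Knese \cite{K11b}. The
latter paper introduced the idea of raising the degree, and treated
degree $(n_1,n_2,1)$ by raising $n_1$ and $n_2$. Its method is to write
a positive two variable trigonometric polynomial as a sum of squares,
which by Scheiderer \cite{S06} can also be done for non-negative ones.

Polynomials with a decomposition at some degree are called
\emph{eventual Agler denominators} in \cite{GKW13}. Grinshpan,
Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman state that every
polynomial with no zeros on $\cD^d$ is one
\cite[Corollary 3.2]{GKVW16}, \cite[Theorem 4.3]{GKVW17}, with all $d$
degrees raised. (We quote the arXiv versions. The printed abstract of
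\cite{GKVW17} asserts this for a multiple of the polynomial. We use
neither statement.) At the end of \cite{GKVW17} they ask whether
boundary singularities can be allowed. For polydisks, Theorem \ref{main}
says that the answer is yes if and only if $d\le3$.
\end{remark}

\begin{remark}
What we extend from \cite{K10} is the formula with its degree bounds. We
make no claim about uniqueness or the number of squares. The two
variable count of squares is known to fail on the tridisk \cite{K11a}.
We also give no estimate for $n^0$, and Remark \ref{nobound} shows that
none can depend on $\deg p$ alone.
\end{remark}

We give two applications.

\begin{corollary}\label{cor}\
\begin{enumerate}
\item Let $\phi$ be a rational inner function on $\D^3$. Then
$(z_1z_2z_3)^N\phi$ is in the Schur-Agler class for large $N$. Moreover,
there is a constant $C_\phi$ with $\|\phi(T)\|\le C_\phi$ for all
triples $T$ of commuting strict contractions.
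\item If $p$ has no zeros on $\D^3$ and no factor in common with its
reflection, then $p$ divides $\det(I-DZ)$ for some contractive matrix
$D$ and some diagonal matrix $Z$ with diagonal entries among
$z_1,z_2,z_3$.
\end{enumerate}
\end{corollary}

Item (1) may be compared with the recent announcement \cite{vN26} that
von Neumann's inequality for triples does not hold up to any universal
constant.

\section{Outline of what follows}

Section \ref{sec:local} reduces \eqref{sos} to a local problem on a
product of Riemann spheres. The reduction rests on the theorem of
Quillen \cite{Q68} and Catlin-D'Angelo \cite{CD99}, and is in the spirit
of Scheiderer's local-global principle \cite{S06}. Kummer-Netzer
\cite{KN26} use a similar scheme of gluing, approximating and factoring
for strictly hyperbolic polynomials.

The local problem is difficult only along the curve $p=\tilde p=0$. In
Sections \ref{sec:prelim} and \ref{sec:half} we construct a module of
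functions that vanish on ``half'' of this curve. In Section
\ref{sec:faces} this module produces the two variable formula on each
face $|z_k|=1$, in such a way that the three formulas are compatible.
Section \ref{sec:corner} removes the error left after gluing them, and
Section \ref{sec:proof} proves item (1) of Theorem \ref{main}. Sections
\ref{sec:four}, \ref{sec:closed} and \ref{sec:app} prove item (2),
Theorem \ref{closed} and Corollary \ref{cor}.

Sheaves and local rings are algebraic throughout. The standard facts we
use about complete intersections and depth are in \cite{BH}.

\section{Sums of squares and local positivity}\label{sec:local}

\begin{notation}\label{not}
Let $X=(\PP)^d$, with structure sheaf $\cO$. For $\zeta\in X$ and a
rational function $f$, put
\[
\zeta^\#=(1/\bar\zeta_1,\dots,1/\bar\zeta_d),\qquad
f^\#(z)=\overline{f(z^\#)}.
\]
A point $\zeta$ is \emph{mixed} if $|\zeta_j|<1<|\zeta_k|$ for some
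$j,k$.

A \emph{kernel} $H(z,w)$ is a scalar or matrix valued rational function
of $(z,\bar w)$, and we use $(z,\bar w)$ as algebraic coordinates on
$X\times X$. We put $H^\dagger(z,w)=H(w,z)^*$ and call $H$
\emph{Hermitian} if $H^\dagger=H$. For matrix functions $f,g$, the
symbol $g^*f$ denotes the kernel $g(w)^*f(z)$, and $|f|^2=f^*f$. Set
\[
t_j=z_j\bar w_j,\qquad \Delta_j=1-t_j,\qquad
\rho=\prod_j\frac{1+t_j}{2},\qquad \sigma=\prod_j t_j .
\]

Each polynomial comes with an assigned degree $n$ and is regarded as a
section of $\cO(n)$. Concretely, near a point with $\zeta_j=\infty$ we
divide it by $z_j^{n_j}$. Kernels of degree $n$ are treated in this way
in both $z$ and $\bar w$, which does not affect signs on the diagonal
$z=w$. Thus $\Delta_j$ has degree $e_j$ and vanishes exactly where
$w_j=z_j^\#$, while $\rho$ has degree $\one$ and is positive on the
whole diagonal.
\end{notation}

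Let $\cC_n$ be the cone of kernels $\sum_j\Delta_j|\mathbf A_j|^2$,
where the $\mathbf A_j$ are columns of polynomials of degree at most
$n-e_j$. By polarization, \eqref{sos} says that
$|p|^2-|\tilde p|^2\in\cC_n$.

\begin{lemma}\label{average}
Let $\tilde p$ be the reflection of $p$ at degree $n$. Let $u,v$ be
convex combinations of the monomials $t^\beta$, $0\le\beta\le\alpha$,
and suppose $u|p|^2-v|\tilde p|^2\in\cC_{n+\alpha}$. Then
$|p|^2-v|\tilde p|^2\in\cC_{n+\alpha}$, and $p$ has a decomposition at
every degree $\ge n+\alpha$.
\end{lemma}

\begin{proof}
For $\beta\le\gamma\le\alpha$, the difference $t^\beta-t^\gamma$
telescopes into a sum of terms $\Delta_jt^\delta$ with
$\delta\le\alpha-e_j$. So $(1-u)|p|^2$ and $(v-t^\alpha)|\tilde p|^2$
lie in $\cC_{n+\alpha}$. Add them in turn, and note that
$z^\alpha\tilde p$ is the reflection at degree $n+\alpha$. The
hypothesis persists when $\alpha$ is increased.
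\end{proof}

The set $Y=\{\rho\ne0\}\subset X\times X$ is an affine variety
containing the diagonal. Its coordinate ring is $\cR=\bigcup_k\cR_k$,
where $\cR_k$ consists of the quotients $H/\rho^k$ with $H$ a polynomial
kernel of degree at most $k\one$. Restriction to the diagonal identifies
$\cR_k$ with the span of the products of spherical harmonics of degree
at most $k$ on $X=(S^2)^d$.

\begin{lemma}[Patching Lemma]\label{patch}
Let $\Theta$ be an $\cR$-linear map from tuples $G=(G_1,\dots,G_d)$ of
square matrices over $\cR$ to square matrices over $\cR$, with
$\Theta(G^\dagger)=\Theta(G)^\dagger$. Let $K$ be a Hermitian matrix
over $\cR$. Suppose that the equation $\Theta(G)=K$ has
\begin{enumerate}
\item[(a)] for each point of $Y$, a solution regular at that point;
\item[(b)] for each $\zeta\in X$, a solution regular at $(\zeta,\zeta)$
with every $G_j(\zeta,\zeta)$ positive definite.
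\end{enumerate}
Then for all large $N$ it has a solution $G_j=\rho^{-N}|C_j|^2$, where
the $C_j$ are matrix polynomials of degree at most $N\one$.
\end{lemma}

\begin{proof}
Membership in a submodule is a local property, so (a) gives a solution
$G^0$ over $\cR$. All solutions may be taken Hermitian. By (b) and
compactness there are a finite Euclidean open cover $\{\Omega_a\}$ of
$X$, solutions $G^a$, and Hermitian $s_a\in\cR$, such that $s_aG^a$ has
entries in $\cR$, and $s_a>0$ and $G^a_j>0$ on the diagonal over
$\Omega_a$. Let $\{\chi_a\}$ be a subordinate continuous partition of
unity. By the Stone-Weierstrass theorem we can approximate $\chi_a/s_a$
uniformly by Hermitian $h_a\in\cR$. Then
\[
G=G^0+\sum_a h_as_a(G^a-G^0)
\]
is a solution over $\cR$. On the diagonal it is close to
$\sum\chi_aG^a$, so we may assume it is positive definite there.

It remains to factor $\rho^NG_j$. This is the theorem of Quillen and
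Catlin-D'Angelo, and we recall a short argument of the kind found in
\cite{R95,FF21}. With $\nu$ the rotation invariant probability measure
on $X$, let
\[
(\mathcal B_NF)(z)=(N+1)^d\int_X\prod_{j}
\frac{|1+z_j\bar\zeta_j|^{2N}}{(1+|z_j|^2)^N(1+|\zeta_j|^2)^N}
\,F(\zeta)\,d\nu(\zeta).
\]
These operators form an approximate identity and act by scalars on
products of spherical harmonics. So they preserve the finite dimensional
space $\cR_k$ and tend to the identity on it. For large $N$ we therefore
have $G_j=\mathcal B_NF$ with $F$ positive definite on $X$. The integral
then shows that $\rho^NG_j$ is a polynomial kernel of degree at most
$N\one$ with positive semi-definite coefficient matrix. Factoring this
matrix gives $C_j$.
\end{proof}

Boundary zeros of $p$ force the terms of \eqref{sos} to vanish, so we
need a notion of strict positivity relative to a module. Let
$\cI\subset\cO^m$ be a coherent sheaf of row vectors. We write $[\cI]$
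for the sheaf of $m\times m$ kernels generated, over the regular scalar
kernels, by the $g^*f$ with $f,g\in\cI$. Over a product of two affine
charts it is $M\otimes_\C\overline{M'}$, where $M,M'$ are the modules of
sections of $\cI$ over the charts. For a submodule
$M\subset\cO_\zeta^m$ we define $[M]$ at $(\zeta,\zeta)$ in the same
way.

\begin{definition}\label{def:pos}
A kernel $H$ is \emph{$M$-positive} at $\zeta$ if
\[
H=A(w)^*G(z,w)A(z),
\]
where the rows of $A$ generate $M$, and $G$ is regular and positive
definite at $(\zeta,\zeta)$. We say \emph{$\cI$-positive} when
$M=\cI_\zeta$.
\end{definition}

Any other generating matrix $A'$ may be used. Indeed, if $A=UA'$ and
$A'=U'A$, replace $G$ by $U^*GU+|I-U'U|^2$. The sum of an $M$-positive
and an $M'$-positive kernel is $(M+M')$-positive. An $M$-positive kernel
stays so if we add $hR$, where $R\in[M]$ and $h$ is a regular scalar
kernel vanishing at $(\zeta,\zeta)$.

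\begin{prop}\label{criterion}
Let $K$ be a scalar Hermitian polynomial kernel of degree $n$, and let
$\cI_1,\dots,\cI_d\subset\cO^m$ be coherent. Suppose that
\begin{enumerate}
\item[(a)] $KI_m\in\sum_j\Delta_j[\cI_j]$ at every point of $X\times X$;
\item[(b)] at every $\zeta\in X$ we can write $KI_m=\sum_j\Delta_jH_j$
with $H_j$ an $\cI_j$-positive kernel.
\end{enumerate}
Then $\rho^NK\in\cC_{n+N\one}$ for all large $N$.
\end{prop}

\begin{proof}
By Serre's theorem, for large $k$ there are matrix polynomials $A_j$ of
degree $n+k\one-e_j$ whose rows generate $\cI_j$ at every point of $X$.
After division by $\prod_j(1+t_j)^{n_j+k}$, the equation
$\rho^kKI_m=\sum\Delta_jA_j^*G_jA_j$ satisfies the hypotheses of Lemma
\ref{patch}. Hence $\rho^{N+k}KI_m=\sum\Delta_j|C_jA_j|^2$. Take the
$(1,1)$ entry.
\end{proof}

\begin{lemma}\label{divide}
If $R$ is regular at a point and $\Delta_jR\in[\cI]$ there, then
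$R\in[\cI]$ there.
\end{lemma}

\begin{proof}
Let $M\subset F$ and $M'\subset F'$ be the sections of $\cI\subset\cO^m$
over two standard charts. Then
$(F\otimes\overline{F'})/(M\otimes\overline{M'})$ embeds in
$\bigl((F/M)\otimes\overline{F'}\bigr)\oplus
\bigl(F\otimes\overline{F'/M'}\bigr)$. In the chart coordinates,
$\pm\Delta_j$ is $1-z_j\bar w_j$ or $\bar w_j-z_j$. As a polynomial in
$\bar w_j$ its lowest or highest coefficient is a unit, so it is not a
zero divisor on the first summand. The second summand is symmetric. Now
localize.
\end{proof}

\section{Preliminaries on the tridisk}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:faces} we take $d=3$ and assume:
\begin{itemize}
\item $p$ has no zeros on $\D^3$, $\deg p\le n$, and every $n_j\ge1$;
\item $p$ has no factor in common with $q:=\tilde p=z^np^\#$.
\end{itemize}
Put
\[
P=|p|^2-|q|^2,\qquad V=\{p=q=0\}\subset X .
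\]
As $p(0)\ne0$, the degree of $q$ is exactly $n$, so $p$ and $q$ have no
common component at infinity either. Thus $V=V^\#$ is a curve, and
locally a complete intersection. For each irreducible component $C$ of
$V$ let
\[
\cA_C=\cO_{X,C}/(p,q),
\]
where $\cO_{X,C}$ is the local ring at the generic point of $C$. This is
an Artinian Gorenstein ring, and $\#$ maps it onto $\cA_{C^\#}$.
Complete intersections have no embedded points. Hence a function regular
on an open set $U$ is a section of the ideal sheaf $(p,q)$ if and only
if it vanishes in $\cA_C$ for every $C$ meeting $U$.

Let $\pi_j:X\to(\PP)^2$ omit the $j$th coordinate. A \emph{$j$-line} is
a fiber of $\pi_j$ that lies over a point of $\T^2$ and is contained in
$V$. There are finitely many. An irreducible curve in $X$ or $(\PP)^2$
is \emph{toral} if it has infinitely many points on the torus. Toral
curves are invariant under $\#$.

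\begin{lemma}\label{zeros}\
\begin{enumerate}
\item $P(\zeta,\zeta)\ge0$ and $P(\zeta^\#,\zeta^\#)\le0$ for
$\zeta\in\cD^3$.
\item Every point of $V$ is mixed, or lies on $\T^3$, or lies on a
$j$-line for some $j$.
\item If no $3$-line lies over $c\in\T^2$, then $p(c,\cdot)$ has no
zeros in $\D$, and all points of $V$ over $c$ lie on $\T^3$.
\item A component $C$ of $V$ is toral if some $\pi_j(C)$ is a toral
curve. In particular, it is toral if some coordinate is a unimodular
constant on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the maximum principle to the inner function built from
$p(rz)$, let $r\nearrow1$, and reflect. Next, freeze one or two
variables at unimodular values. By Hurwitz's theorem, $p$ either has no
zeros when the other variables lie in $\D$, or vanishes on the whole
slice. In the second case $q$ vanishes on the slice too, so the slice is
a $j$-line. Together with $V=V^\#$ this gives (2) and (3). Item (4)
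follows from (3). For its last sentence, note that a curve in the plane
$z_1=c$ is mapped onto $\{c\}\times\PP$ by $\pi_2$ or $\pi_3$.
\end{proof}

We use the Bernstein-Szeg\H{o} measure of $p$ in one variable at a time.
Let $\mathbb F=\C(z_1,z_2)$. For $h\in\mathbb F[z_3^{\pm1}]$ and generic
$(z_1,z_2)\in\T^2$ define
\begin{equation}\label{ip}
\mathsf E(h)=\int_\T\frac{h}{pp^\#}\,\frac{|dz_3|}{2\pi},\qquad
\ip{f}{g}_3=\mathsf E(fg^\#).
\end{equation}
For rows $f,g$ we read $fg^\#$ as $\sum f_ig_i^\#$. The forms
$\ip{\cdot}{\cdot}_1$ and $\ip{\cdot}{\cdot}_2$ are defined likewise,
and everything below holds with the variables permuted.

On a generic slice $p$ has no zeros in $\cD$. Writing $h=ap+bp^\#$ and
expanding $1/p$ in powers of $z_3$, we see that $\mathsf E(h)$ is the
sum of the constant terms of $a(1/p)^\#$ and $b(1/p)$. In particular
$\mathsf E(h)\in\mathbb F$. The Christoffel-Darboux formula says that,
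on a generic slice, $P/\Delta_3$ is the reproducing kernel of the
polynomials in $z_3$ of degree less than $n_3$.

\section{Vanishing on half of the curve $V$}\label{sec:half}

Choosing half of the common zeros of two polynomials is the first step
in Dixon's construction of determinantal representations; see
\cite{PV13}. On toral components there is a canonical half. The next
lemma is a version, along a curve, of the dimension count for square
integrable numerators in Knese \cite{K15}. Related lattice arguments
appear in Hanselka \cite{H17}. We write $\ell$ for length.

\begin{lemma}\label{toral}
Let $C$ be a toral component of $V$ and let
$J_C=\{x\in\cA_C:xx^\#=0\}$.
\begin{enumerate}
\item $J_C$ is an ideal, $J_CJ_C^\#=0$, and
$\ell(\cA_C/J_C)=\frac12\ell(\cA_C)$.
\item Suppose $\Gamma=\pi_3(C)$ is a curve, $f\in\mathbb F[z_3]$, and
$\ip ff_3$ has no pole along $\Gamma$. Then $f\in\cO_{X,C}$ and its
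class lies in $J_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Permuting the variables, we may assume in (1) also that
$\Gamma=\pi_3(C)$ is a curve. It is toral. Let $\oo\subset\mathbb F$ be
its local ring, a discrete valuation ring with valuation $\ord$,
invariant under $\#$. A rational function lies in $\oo$ if and only if
it is bounded on $\T^2$ near all but finitely many points of
$\Gamma\cap\T^2$.

By Lemma \ref{zeros}(3), $p(z_1,z_2,0)$ is a unit of $\oo$. Hence so is
the coefficient of $z_3^{n_3}$ in $q$. Therefore
\[
\cA:=\oo[z_3]/(p,q)=\oo[z_3^{\pm1}]/(p,q)=\prod_{C'}\cA_{C'},
\]
where $C'$ runs over the components mapping onto $\Gamma$. All of these
are toral. Since $\cA$ is the cokernel of multiplication by $p$ on the
free module $\oo[z_3]/(q)$, its length $\ell_\oo(\cA)$ is the order of
the resultant of $p$ and $q$.

We claim that for $h\in\oo[z_3^{\pm1}]$,
\begin{equation}\label{dual}
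h\in(p,q)\iff \mathsf E(z_3^kh)\in\oo\ \text{ for all }k\in\mathbb Z .
\end{equation}
The forward implication follows from the constant term formula for
$\mathsf E$. For the converse we may assume $h\in\oo[z_3]$. Write
$h=ap+bq$ in $\mathbb F[z_3]$ with $\deg a<n_3$. For $k\ge0$,
\[
\frac1{2\pi i}\oint z_3^k\frac aq\,dz_3
=\frac1{2\pi i}\oint z_3^k\frac h{pq}\,dz_3
=\mathsf E(z^{-n}z_3^{k+1}h)\in\oo .
\]
These are the coefficients of $a/q$ at infinity. So $a\in\oo[z_3]$, and
division by $q$ gives $b\in\oo[z_3]$. This proves \eqref{dual}.

Let $\Lambda=\{f\in\mathbb F[z_3]:\ip ff_3\in\oo\}$. We apply the
boundedness criterion for $\oo$. Since $p$ is bounded,
$\Lambda\subset\oo[z_3]$. By the triangle inequality $\Lambda$ is an
ideal. By the Cauchy-Schwarz inequality and \eqref{dual},
$fg^\#\in(p,q)$ for all $f,g\in\Lambda$. Conversely, if $f\in\oo[z_3]$
and $ff^\#\in(p,q)$, then $f\in\Lambda$ by \eqref{dual}. So $\Lambda$ is
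the preimage of $J=\prod J_{C'}$. This proves everything except the
length formula.

Choose an orthogonal basis $f_1,\dots,f_{n_3}$ of the polynomials in
$\mathbb F[z_3]$ of degree less than $n_3$. Each $\ip{f_i}{f_i}_3$ is
non-negative on $\T^2$. Its order is therefore even, because a real
local equation for $\Gamma$ changes sign at a smooth point of
$\Gamma\cap\T^2$. After rescaling, each $\ip{f_i}{f_i}_3$ is a unit, and
so $f_i\in\Lambda$.

Let $E$ be the coefficient matrix of the $f_i$, and let $W$ be the Gram
matrix of $1,z_3,\dots,z_3^{n_3-1}$. Then $2\ord\det E=-\ord\det W$. By
the Christoffel-Darboux formula, $W^{-1}$ is the B\'ezout matrix of $p$
and $q$, up to reordering and a unit. Its determinant is thus the
resultant up to a unit. Since polynomials of degree less than $n_3$ map
onto $\cA$,
\[
\ell_\oo(\cA/J)\le\ord\det E=\tfrac12\ell_\oo(\cA).
\]
In an Artinian Gorenstein ring the lengths of an ideal and its
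annihilator add up to the length of the ring. As $J_{C'}^\#$ annihilates
$J_{C'}$, we get $\ell(\cA_{C'}/J_{C'})\ge\frac12\ell(\cA_{C'})$ for
each $C'$. On $\cA_{C'}$-modules $\ell_\oo$ is a fixed multiple of
$\ell$, so equality holds for each $C'$.
\end{proof}

A component that is not toral may still equal its own reflection, and
then $\cA_C$ need not have a suitable half. We get around this by using
rows of length two.

For the non-toral components, choose $s_C\in\cA_C$ with
$s_C(s_{C^\#})^\#=-1$ as follows. If $C\ne C^\#$, take $1$ on one and
$-1$ on the other. If $C=C^\#$, then $\#$ is an antiholomorphic
involution of the normalization of $C$. It has finitely many fixed
points, and hence none. By a theorem of Witt \cite{W34}, $-1$ is a sum
of two squares $a^2+b^2$ in the function field of a smooth projective
real curve with no real points. Lift $a+ib$ to $s\in\cA_C$. Then
$ss^\#=-(1+\epsilon)$ with $\epsilon=\epsilon^\#$ nilpotent, and we take
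$s_C=s(1+\epsilon)^{-1/2}$.

\begin{definition}\label{def:I}
Let $L_C=J_C\oplus J_C$ if $C$ is toral, and $L_C=\cA_C\cdot(1,s_C)$
otherwise. Let $\cI\subset\cO^2$ be the coherent sheaf whose sections
over $U$ are the regular rows with class in $L_C$ for every $C$ meeting
$U$.
\end{definition}

For every component $C$ we have
\begin{equation}\label{lagr}
\ell(\cA_C^2/L_C)=\ell(\cA_C),\qquad
fg^\#=0\quad(f\in L_C,\ g\in L_{C^\#}).
\end{equation}
Also $\cI\supset(p,q)\cO^2$, and $\cO^2/\cI$ has no nonzero section with
finite support.

\begin{lemma}\label{regular}
Let $\Omega\subset(\PP)^2$ be Zariski open. Let $f$ and $g$ be sections
of $\cI(n-e_3)$ over $\pi_3^{-1}(\Omega)$ and $\pi_3^{-1}(\Omega^\#)$
respectively. Then $\ip fg_3$ is regular on $\Omega$.
\end{lemma}

\begin{proof}
Put $h=z^{n-e_3}fg^\#$, so that
$\ip fg_3=\frac1{2\pi i}\oint h/(pq)\,dz_3$. By \eqref{lagr}, $h$ is a
section of $(p,q)\cO(2n-2e_3)$ over $\pi_3^{-1}(\Omega)$. Let $\oo$ be
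the local ring of a point of $\Omega$. Our convention at infinity in
$z_1,z_2$ does not change $h/(pq)$. On the two charts of the $z_3$-line
we get
\[
h=ap+bq=a'p+b'q,\qquad a,b\in\oo[z_3],\quad
a',b'\in z_3^{n_3-2}\oo[z_3^{-1}].
\]
Since $p$ and $q$ are coprime in $\oo[z_3^{\pm1}]$, we have $a-a'=cq$
with $c$ in that ring. On a generic slice, $b/p$ is holomorphic on
$\cD$, while $a'/q$ is holomorphic off $\D$ and is $O(z_3^{-2})$. Hence
$\ip fg_3=\frac1{2\pi i}\oint c\,dz_3\in\oo$.
\end{proof}

\section{The formula on the faces}\label{sec:faces}

The next result is the two variable sums of squares formula, with
rational dependence on a third variable.

\begin{prop}\label{faces}
There are a finite set $S=S^\#\subset\PP\setminus\T$ and, for $j\ne k$,
matrices $A_{jk}$ of size $2n_j\times2$, such that:
\begin{enumerate}
\item the rows of $A_{jk}$ are sections of $\cI(n-e_j)$ over
$U_k=\{z_k\notin S\}$;
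\item these rows are orthonormal for $\ip\cdot\cdot_j$;
\item $PI_2=\sum_{j\ne k}\Delta_j|A_{jk}|^2$ on the hypersurface
$\Delta_k=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $k=1$, and call a component of $V$ \emph{horizontal} if $z_1$ is
not constant on it. For $j=2,3$ let $\mathcal V_j$ consist of the rows
in $\C(z_1)[z_2,z_3]^2$ that obey the degree bound $n-e_j$ in $z_2,z_3$
and have class in $L_C$ for every horizontal $C$.

By B\'ezout's theorem on $\PP\times\PP$ over the field $\C(z_1)$, the
dimensions of the horizontal $\cA_C$ add up to $2n_2n_3$. So
\eqref{lagr} gives
\[
\dim_{\C(z_1)}\mathcal V_3\ge2(n_2+1)n_3-2n_2n_3=2n_3 .
\]
Any $f,g\in\mathcal V_3$ are sections of $\cI(n-e_3)$ off finitely many
planes $z_1=c$. By Lemma \ref{regular}, for all but finitely many $z_1$
the function $\ip fg_3$ is regular at every $z_2\in\PP$. Therefore
\begin{equation}\label{const}
\ip fg_3\ \text{ does not depend on }z_2 .
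\end{equation}

By Gram-Schmidt and the Fej\'er-Riesz theorem, $\mathcal V_3$ has an
orthonormal basis over $\C(z_1)$. Orthonormal rows are independent over
$\mathbb F$. So there are exactly $2n_3$ of them, and they form an
$\mathbb F$-basis of the rows of degree less than $n_3$ in $z_3$. Let
them be the rows of $A_{31}$. By the Christoffel-Darboux formula,
$PI_2=\Delta_3|A_{31}|^2$ where $\Delta_1=\Delta_2=0$. Construct
$A_{21}$ from $\mathcal V_2$ in the same way.

Now substitute $\bar w_1=1/z_1$. By what we just proved,
\[
PI_2-\Delta_2|A_{21}|^2-\Delta_3|A_{31}|^2=\Delta_2\Delta_3R,
\]
where $R$ is a polynomial over $\C(z_1)$ of degree at most
$(n_2-1,n_3-1)$ in $(z_2,z_3)$. Fix generic $w_2,w_3$. For horizontal
$C$, the rows of the left side have class in $L_C$, and
$\Delta_2\Delta_3$ is a unit in $\cA_C$. So for each row $f$ of $R$,
both $f$ and $z_2f$ lie in $\mathcal V_3$. Since
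$\ip{z_2f}f_3=z_2\ip ff_3$, \eqref{const} forces $f=0$. This proves (3).

For (1) it remains to check the planes $z_1=c$ with $|c|=1$. Let $f$ be
an entry of $A_{21}$ or $A_{31}$. For all but finitely many $z_1\in\T$,
\[
\int_{\T^2}\frac{|f(z)|^2}{|p(z)|^2}\,\frac{|dz_2||dz_3|}{4\pi^2}\le1 .
\]
So the coefficients of $f$ have no pole at $c$. By Fatou's lemma,
neither $\ip ff_2$ nor $\ip ff_3$ has a pole along $\{c\}\times\PP$. A
component $C$ in the plane $z_1=c$ is toral, and is mapped onto this
curve by $\pi_2$ or $\pi_3$. Lemma \ref{toral}(2) now shows that the
class of $f$ lies in $J_C$.
\end{proof}

We enlarge $S$ to contain every non-unimodular constant value taken by a
coordinate on a component of $V$.

The third term of the formula has been constructed twice, on the faces
$k=1$ and $k=2$. The two versions are related by $A_{32}=gA_{31}$, where
the entries of $g(z_1,z_2)$ are the inner products of their rows. By
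Lemma \ref{regular}, $g$ is regular where $z_1,z_2\notin S$. It is
unitary on $\T^2$, so $g(w)^*g(w^\#)=I$, and $g^{-1}$ is regular on the
same set. Define
\begin{equation}\label{Q}
Q_3=A_{31}(w)^*\bigl[g(w_1,w_2)^*\,g(z_1,w_2^\#)\bigr]A_{31}(z).
\end{equation}
The bracket equals $I$ at $(\zeta,\zeta)$ whenever
$\zeta_1,\zeta_2\in\T$. Define $Q_1,Q_2$ by permuting the variables.
Then
\begin{equation}\label{Qface}
Q_j=|A_{jk}|^2\quad\text{on }\Delta_k=0,\qquad k\ne j .
\end{equation}

\begin{lemma}\label{generate}
If $k\ne j$ and $\zeta\in U_k$ is not on a $j$-line, then $\cI_\zeta$ is
generated by $(p,q)\cO^2$ and the rows of $A_{jk}$.
\end{lemma}

\begin{proof}
Take $j=3$. If the fiber of $\pi_3$ through $\zeta$ were in $V$, then
$\zeta_k$ would be unimodular by the choice of $S$. The fiber would be
toral by Lemma \ref{zeros}(4), and hence a $3$-line. So there are
$r\in\{p,q\}$ and an affine neighborhood $\Omega$ of $\pi_3(\zeta)$ over
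which the surface $r=0$ is finite, and therefore affine.

Over $\Omega$, the sheaf $(\cI/r\cO^2)(n-e_3)$ is thus generated by its
sections. These lift to sections $f$ of $\cI(n-e_3)$, because
$H^1(\Omega\times\PP,\cO(-e_3))=0$. Each such $f$ equals
$\sum_i\ip f{a_i}_3\,a_i$, where the $a_i$ are the rows of $A_{3k}$. The
coefficients are regular at $\pi_3(\zeta)$ by Lemma \ref{regular}.
\end{proof}

The lemma and the invertibility of $g$ make the following definition
consistent.

\begin{definition}\label{def:Ij}
Let $\cI_j\subset\cI$ be the coherent sheaf that equals $\cI$ off the
$j$-lines, and that is generated on $U_k$, $k\ne j$, by $(p,q)\cO^2$ and
the rows of $A_{jk}$.
\end{definition}

\section{What happens where three faces meet?}\label{sec:corner}

Gluing the faces leaves an error divisible by
$\Delta_1\Delta_2\Delta_3$. It is easily absorbed at a point where one
of the $\cI_j$ contains the other two. At a point lying on lines in all
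three directions, as in Example \ref{ex}, this need not be so. The next
lemma uses positivity to absorb the error anyway.

\begin{lemma}\label{absorb}
Let $\zeta\in\T^3$ and let $M_1,M_2,M_3\subset\cO_\zeta^m$ be
submodules. Suppose that a kernel $K\in[M_1\cap M_2\cap M_3]$ satisfies
\begin{equation}\label{err}
K=\Delta_1H_1+\Delta_2H_2+\Delta_3H_3+\Delta_1\Delta_2\Delta_3R,
\end{equation}
where $H_j$ is $M_j$-positive and $R$ is regular at $(\zeta,\zeta)$.
Then $K=\sum\Delta_jH_j'$ with each $H_j'$ an $M_j$-positive kernel.
\end{lemma}

\begin{proof}
Let $M=M_1+M_2+M_3$. By Lemma \ref{divide}, $R\in[M]$. Put
$x_j=\Delta_j(z,\zeta)=1-\bar\zeta_jz_j$, which vanishes at $\zeta$.

By a \emph{point functional} we mean a linear map $\mu:M\to\C$ with
$\mu(hf)=h(\zeta)\mu(f)$ for $h\in\cO_\zeta$. Since $[M]$ is a
localization of $M\otimes_\C\overline M$, it induces a map
\[
c_\mu:[M]\to M,\qquad c_\mu(h\,g^*f)=h(z,\zeta)\,\overline{\mu(g)}\,f .
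\]
This sends $[M_j]$ into $M_j$, and sends it to $0$ if $\mu(M_j)=0$. Let
$b=c_\mu(H_3)\in M_3$ and $r=c_\mu(R)$. Writing $H_3=A^*GA$ gives
$\mu(b)=\mu(A)^*G(\zeta,\zeta)\mu(A)$, where $\mu$ is applied to each
row of $A$. So
\begin{equation}\label{mub}
\mu(b)>0\quad\text{unless }\mu(M_3)=0 .
\end{equation}

\emph{Step 1: any two of the $M_j$ add up to $M$.} Suppose
$M\ne M_1+M_2$. By Nakayama's lemma there is a nonzero point functional
$\mu$ vanishing on $M_1+M_2$. Applying $c_\mu$ to \eqref{err} gives
$x_3(b+x_1x_2r)=0$. So $b=-x_1x_2r$ and $\mu(b)=0$, contrary to
\eqref{mub}. The other pairs are symmetric.

\emph{Step 2: $M_3=(M_2\cap M_3)+\{a\in M_3:x_3a\in M_1\}$.} Suppose
not. Since $M/M_2\cong M_3/(M_2\cap M_3)$, there is a point functional
$\mu$ that vanishes on $M_2$ and on the right side, but not on $M_3$.
Applying $c_\mu$ to \eqref{err} gives $x_3(b+x_1x_2r)\in M_1$. By Step
1, $r=r_1+r_3$ with $r_j\in M_j$. Then $a=b+x_1x_2r_3$ lies in $M_3$ and
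$x_3a\in M_1$. So $\mu(b)=\mu(a)=0$, again contrary to \eqref{mub}.

\emph{Step 3: $\Delta_3[M]\subset[M_1]+[M_2]+\Delta_3[M_3]$.} By Step 1
and symmetry it suffices to treat $g^*f$ with $f\in M_2$ and $g\in M_1$.
By Steps 1 and 2, $f=f_1+a+f''$, where $f_1\in M_1$, $x_3a\in M_1$ and
$f''\in M_2\cap M_3$. Thus
\[
f=f'+f'',\qquad f'\in M_2,\quad x_3f'\in M_1,\quad f''\in M_2\cap M_3 .
\]
In the same way,
\[
g=g'+g'',\qquad g'\in M_1,\quad x_3g'\in M_2,\quad g''\in M_1\cap M_3 .
\]
Now $g^*f=(g')^*f'+(g'')^*f'+g^*f''$. Step 1 puts the second term in
$[M_1]+[M_3]$ and the third in $[M_2]+[M_3]$. For the first, the
identity $\Delta_3=x_3(z)+\bar\zeta_3z_3\overline{x_3(w)}$ gives
\[
\Delta_3\,(g')^*f'=(g')^*(x_3f')+\bar\zeta_3z_3\,(x_3g')^*f'
\in[M_1]+[M_2].
\]

To finish, write $\Delta_3R=R_1+R_2+\Delta_3R_3$ with $R_j\in[M_j]$, and
take
\[
H_1'=H_1+\Delta_2R_1,\quad H_2'=H_2+\Delta_1R_2,\quad
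H_3'=H_3+\Delta_1\Delta_2R_3 .\qedhere
\]
\end{proof}

\section{Proof of the main theorem in three variables}\label{sec:proof}

\begin{theorem}\label{mainfull}
Let $p$ have no zeros on $\D^3$, and let $q$ be its reflection at a
degree $n\ge\deg p$. For all large $N$,
\[
|p|^2-\rho^N\,\frac{\rho+\sigma}2\,|q|^2\in\cC_{n+(N+1)\one},
\]
and $p$ has a decomposition at every degree $\ge n+(N+1)\one$.
\end{theorem}

\begin{proof}
Consider the kernel of degree $n+\one$ given by
\[
K=\frac{1+\rho}2|p|^2-\frac{\rho+\sigma}2|q|^2
=\rho P+\frac{1-\rho}2|p|^2+\frac{\rho-\sigma}2|q|^2 .
\]
By Lemma \ref{average} it is enough to prove
$\rho^NK\in\cC_{n+(N+1)\one}$. We have
\[
1-\rho=\sum_j\frac{\Delta_j}2\prod_{i<j}\frac{1+t_i}2,\qquad
\rho-\sigma=\sum_j\frac{\Delta_j}2\prod_{i<j}\frac{1+t_i}2\prod_{i>j}t_i .
\]
Averaging over all orderings of the variables gives
\begin{equation}\label{twist}
K=\rho P+\sum_j\Delta_jB_j,\qquad B_j=h_j|p|^2+h_j'|q|^2,
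\end{equation}
where $h_j,h_j'$ are polynomials in $t$ of degree $\one-e_j$ with all
coefficients positive. So $B_jI_2$ is $(p,q)\cO^2$-positive at every
point of $X$.

Let $h=\gcd(p,q)$. As $h(0)\ne0$, the reflection of $h$ at degree
$\deg h$ has the same degree as $h$ and divides both $p$ and $q$. It is
therefore a unimodular multiple of $h$, and we can divide $|h|^2$ out of
$K$. If some $n_j$ is then zero, the two variable theorem of \cite{K10}
gives $P\in\cC_n$, and we are done by \eqref{twist}. So we may make the
assumptions of Section \ref{sec:prelim}. We verify the hypotheses of
Proposition \ref{criterion} for $K$ and the sheaves of Definition
\ref{def:Ij}. Note that $KI_2\in[(p,q)\cO^2]\subset[\cI_j]$.

\smallskip
\emph{Hypothesis (b).} By Lemma \ref{zeros}(2) there are four cases.

\emph{Case 1: $\zeta$ is mixed.} Here every $\cI_j$ equals $\cI$. Write
$KI_2=A^*GA$, where the rows of $A$ generate $\cI_\zeta$ and $G$ is
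Hermitian. Say $\Delta_1(\zeta,\zeta)\ne0$. Both signs occur among the
$\Delta_j(\zeta,\zeta)$, so there are constants $c_2,c_3>0$ for which
$c_1=-(c_2\Delta_2+c_3\Delta_3)/\Delta_1$ is positive at
$(\zeta,\zeta)$. For large $\lambda$ take
\[
H_1=A^*(G/\Delta_1+\lambda c_1I)A,\qquad H_j=\lambda c_j|A|^2\quad(j=2,3).
\]

\emph{Case 2: $\zeta$ is not mixed and not in $V\cup\T^3$.} Here
$\cI_j=\cO^2$. Some $\Delta_k(\zeta,\zeta)$ is nonzero, and
$P/\Delta_k\ge0$ at $(\zeta,\zeta)$ by Lemma \ref{zeros}(1). Take
$H_k=(B_k+\rho P/\Delta_k)I_2$, and $H_j=B_jI_2$ for $j\ne k$.

\emph{Case 3: $\zeta\notin\T^3$ lies on a $j$-line, say with $j=3$.}
Then $\zeta\in U_1\cap U_2$, and $\cI_1=\cI$ at $\zeta$. By Proposition
\ref{faces} and \eqref{Qface},
\[
PI_2=\Delta_1|A_{12}|^2+\Delta_2|A_{21}|^2+\Delta_3Q_3+\Delta_1\Delta_2R
\]
with $R$ regular at $(\zeta,\zeta)$. Lemma \ref{divide} gives
$R\in[\cI]=[\cI_1]$. Since $\Delta_2(\zeta,\zeta)=0$, we can take
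\begin{gather*}
H_1=\rho|A_{12}|^2+B_1I_2+\rho\Delta_2R,\\
H_2=\rho|A_{21}|^2+B_2I_2,\qquad H_3=\rho Q_3+B_3I_2 .
\end{gather*}

\emph{Case 4: $\zeta\in\T^3$.} The kernel $PI_2-\sum\Delta_jQ_j$
vanishes on each hypersurface $\Delta_k=0$. So
\[
KI_2=\sum_j\Delta_j(\rho Q_j+B_jI_2)+\Delta_1\Delta_2\Delta_3R
\]
with $R$ regular. By \eqref{Q}, $\rho Q_j+B_jI_2$ is $\cI_j$-positive.
Apply Lemma \ref{absorb}.

\smallskip
\emph{Hypothesis (a).} This is clear at points where some
$\Delta_j\ne0$. The other points have the form $(\zeta,\zeta^\#)$, and
Case 4 covers $\zeta\in\T^3$. For the rest it suffices, by
\eqref{twist}, to show $PI_2\in\sum\Delta_j[\cI_j]$. If $\zeta\in U_k$,
Proposition \ref{faces} and Lemma \ref{divide} give
\begin{equation}\label{member}
PI_2\in\Delta_k[\cI]+\sum_{j\ne k}\Delta_j[\cI_j]
\quad\text{at }(\zeta,\zeta^\#).
\end{equation}
If $\zeta\notin\T^3$ lies on a $j$-line, any $k\ne j$ will do, because
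then $\cI_k=\cI$ at $\zeta$ and at $\zeta^\#$.

At the remaining points all $\cI_j$ equal $\cI$, so we need the class of
$PI_2$ in $[\cI]/\sum\Delta_j[\cI]$ to vanish. Identifying $\{w=z^\#\}$
with $X$, this quotient is $\cI\otimes_\cO\cI^\#$. By \eqref{member} the
class is supported in the finite set $S^3$. It is thus enough to show
that $\cI\otimes\cI^\#$ has positive depth at each point.

As $\cO^2/\cI$ has no nonzero section with finite support, the stalks
$M$ of $\cI$ and $M'$ of $\cI^\#$ have depth at least $2$. By the
Auslander-Buchsbaum formula there is a free resolution
$0\to F_1\to F_0\to M\to0$. Since $M'$ is torsion free,
\[
0\to F_1\otimes M'\to F_0\otimes M'\to M\otimes M'\to0
\]
is exact. Hence $M\otimes M'$ has depth at least $1$.
\end{proof}

\section{Four or more variables}\label{sec:four}

We prove item (2) of Theorem \ref{main}. The idea is to place a three
variable counterexample to von Neumann's inequality in the first order
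behavior of $\tilde p/p$ at a boundary point. A monomial factor
contributes only a linear term there, and such a term can be removed.

Let $\HH$ be the upper half plane. Let $\cL_d$ be the cone of
holomorphic functions $F$ on $\HH^d$ such that
\[
F(x)-\overline{F(y)}=\sum_j(x_j-\bar y_j)K_j(x,y)
\]
for some positive semi-definite functions $K_j$, not necessarily
rational.

\begin{lemma}\label{loewner}\
\begin{enumerate}
\item A holomorphic pointwise limit of functions in $\cL_d$ is in
$\cL_d$.
\item If $d\ge2$, $F\in\cL_d$ and $c\in\HH$, then
$F(\cdot,c)\in\cL_{d-1}$.
\item If $\im F\ge0$, $\nu>0$ and $F+\nu x_j\in\cL_d$, then $F\in\cL_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from $K_j(x,x)\le\im F(x)/\im x_j$ and compactness. For
(2), the function $(c-\bar c)/(x_1-\bar y_1)$ is positive semi-definite,
so the last term can be absorbed into the first.

For (3) take $j=1$, and let $K_1,\dots,K_d$ belong to $G=F+\nu x_1$. Put
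$y^s=(is,i,\dots,i)$. By the Nevanlinna representation,
$G(y^s)/(is)\to c$ as $s\to\infty$, for some $c\ge\nu$. Hence
$\limsup K_1(y^s,y^s)\le c$, and $K_j(x,y^s)=O(\sqrt s)$ for $j>1$.
Dividing the defining identity at $(x,y^s)$ by $is$ shows that
$K_1(x,y^s)\to c$ for every $x$. For points $x^k$ and scalars $a_k$, the
Cauchy-Schwarz inequality now gives
\[
c^2\Bigl|\sum a_k\Bigr|^2\le c\sum a_k\bar a_lK_1(x^k,x^l).
\]
So $K_1-c$, and hence $K_1-\nu$, is positive semi-definite.
\end{proof}

By \cite[Example 5.1]{GKW13} there is a rational inner function $\psi$,
holomorphic near $\cD^3$, that is not in the Schur-Agler class. By
Agler's theorem \cite{A90}, this means that
$1-\psi(z)\overline{\psi(w)}$ is not of the form $\sum\Delta_jK_j$ with
positive semi-definite $K_j$.

Choose a M\"obius map $m$ of $\HH$ onto $\D$ carrying $[0,\infty]$ onto
an arc $\gamma$ so short that $\psi(\gamma^3)\ne\T$. Choose a M\"obius
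map $m_0$ of $\D$ onto $\HH$ carrying $\psi(\gamma^3)$ into
$(0,\infty)$. Then
\[
g(x)=m_0\bigl(\psi(m(x_1),m(x_2),m(x_3))\bigr)
\]
maps $\HH^3$ into $\HH$, and is holomorphic and positive on
$(0,\infty)^3$. The M\"obius maps convert one kind of decomposition into
the other, so $g\notin\cL_3$.

Write $g=b/a$ with coprime real polynomials. Then $h(x,y)=ya(x)+b(x)$
has no zeros on $\HH^4$, on $-\HH^4$, or on $(0,\infty)^4$. Let $k+1$ be
its total degree. We have $k\ge1$, since otherwise $g$ would be affine
and so in $\cL_3$. Homogenize $h$ with a new variable $x_4$ to get
\[
\hat h(x,y)=yA(x_1,\dots,x_4)+B(x_1,\dots,x_4),
\]
where $A$ and $B$ are real forms of degrees $k$ and $k+1$.

We claim that $\hat h$ has no zeros on $\HH^5$. The argument is that of
Borcea-Br\"and\'en-Liggett \cite{BBL09}. Let $e$ have $x_4=0$ and all
other coordinates $1$. By Hurwitz's theorem the top degree part of $h$
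has no zeros on $\HH^4$, so $\hat h(e)\ne0$. For real $u$, the roots of
$s\mapsto\hat h(u+se)$ are real: this is clear if the $x_4$ coordinate
of $u$ is nonzero, and follows in general by continuity. So $\hat h$ is
hyperbolic with respect to $e$. By G\aa rding's theorem \cite{G59}, it
is hyperbolic with respect to every vector in the component of
$\{\hat h\ne0\}\subset\mathbb R^5$ containing $e$. That component
contains $(0,\infty)^5$, which proves the claim.

By Hurwitz's theorem again, $A$ has no zeros on $\HH^4$. Regard $f=B/A$
as a function on $\HH^d$, where $d\ge4$. As $x_4\to1$ it tends to $g$.
So $f\notin\cL_d$ by Lemma \ref{loewner}(1) and (2).

For $\varepsilon,\lambda>0$ define $L:\C^d\to\C^4$ and a polynomial $p$
by
\[
(Lx)_j=x_j+\varepsilon(x_1+\dots+x_d),\qquad
p(z)=(A-i\lambda B)\bigl(iL(\one-z)\bigr).
\]
For $z\in\cD^d\setminus\{\one\}$ the point $iL(\one-z)$ lies in $\HH^4$.
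Since $A-i\lambda B=-i\lambda\hat h(\cdot,i/\lambda)$, the only zero of
$p$ in $\cD^d$ is $\one$. Also $\deg p\le n^0:=(k+1)\one$.

Fix $x\in\HH^d$, put $z_j=e^{isx_j}$, and let $s\searrow0$. Since
$i(1-z_j)=sx_j+\frac i2s^2x_j^2+O(s^3)$, we find
\[
p(z)=s^kA(Lx)\bigl(1-is(\lambda f(Lx)-r(x))+O(s^2)\bigr),
\]
where
\[
r(x)=\frac{\nabla A(Lx)\cdot L(x_1^2,\dots,x_d^2)}{2A(Lx)}
\]
is a real rational function that does not depend on $\lambda$. For the
reflection at degree $n\ge n^0$ this gives
\[
\frac{\tilde p(z)}{p(z)}=1+isF_n(x)+O(s^2),\qquad
F_n(x)=n\cdot x+2\lambda f(Lx)-2r(x).
\]
In particular $\im F_n\ge0$.

Suppose $p$ has a decomposition at some degree $n$. By Lemma
\ref{average} we may assume $n\ge n^0$. Polarize \eqref{sos}, put
$w_j=e^{isy_j}$, and divide by $-is\,p(z)\overline{p(w)}$. The left side
tends to $F_n(x)-\overline{F_n(y)}$, and $\Delta_j/(-is)$ tends to
$x_j-\bar y_j$. Taking $x=y$ shows that the kernels
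$|\mathbf A_j/p|^2$ stay pointwise bounded. By compactness,
$F_n\in\cL_d$. Lemma \ref{loewner}(3) then gives $F_{n^0}\in\cL_d$.

If this happened for all $\varepsilon$ and $\lambda$, we could divide by
$2\lambda$ and let $\lambda\to\infty$ to get $f\circ L\in\cL_d$. Letting
$\varepsilon\to0$ would give $f\in\cL_d$, which is false. So for some
$\varepsilon$ and $\lambda$, the polynomial $p$ has no decomposition at
any degree. This completes the proof of Theorem \ref{main}. \qed

\section{Polynomials with no zeros on the closed
polydisk}\label{sec:closed}

To prove Theorem \ref{closed} we localize in $z_3,\dots,z_d$ only. This
calls for a strict form of the two variable theorem. Fix
$\nu=(n_1,n_2)$. Call a polynomial kernel in two variables, of an
assigned degree, \emph{definite} if its coefficient matrix is positive
definite. Empty matrices count as definite.

\begin{lemma}\label{strict}
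Let $r$ have no zeros on $\cD^2$, and reflect it at degree
$\nu\ge\deg r$. There are definite kernels $H_j,E_j$ of degree $\nu-e_j$
for $j=1,2$, and a definite kernel $E_0$ of degree $\nu$, such that
\[
|r|^2-|\tilde r|^2=\Delta_1H_1+\Delta_2H_2,\qquad
|r|^2=E_0+\Delta_1E_1+\Delta_2E_2 .
\]
\end{lemma}

\begin{proof}
The definite pairs $(H_1,H_2)$ map onto the relative interior of
$\cC_\nu$. Suppose $|r|^2-|\tilde r|^2\in\cC_\nu$ is not in the relative
interior. Then some linear functional $\varphi$ vanishes on it and is
non-negative, but not identically zero, on $\cC_\nu$.

Consider the real quadratic form $b(f)=\varphi(|f|^2-|\tilde f|^2)$ on
polynomials of degree at most $\nu$. It vanishes at $r$, and is
non-negative near $r$ by the two variable theorem. So $b\ge0$
everywhere. As $b(\tilde f)=-b(f)$, we get $b=0$. Now let
$\deg f\le\nu-e_j$ and let $f'$ be its reflection at degree $\nu-e_j$.
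Then
\[
0=b(f)-b(z_jf)=\varphi(\Delta_j|f|^2)+\varphi(\Delta_j|f'|^2).
\]
Both terms are non-negative, so $\varphi$ vanishes on $\cC_\nu$. This
contradiction proves the first formula.

Apply it to $r(\lambda z)$ with $\lambda>1$ close to $1$, and rescale.
This gives $|r|^2=|r_1|^2+\sum(1-\lambda^{-2}t_j)H_j'$, with definite
$H_j'$ and a nonzero polynomial $r_1$. Choose $\lambda^{-2}<c<1$ and
take
\[
E_j=cH_j',\qquad
E_0=|r_1|^2+\sum_j\bigl(1-c+(c-\lambda^{-2})t_j\bigr)H_j' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $q$ be the reflection at degree $n=\deg p$. In this proof $X$,
$\rho$ and $\sigma$ refer to the variables $z_3,\dots,z_d$ alone, and
$e=e_3+\dots+e_d$. For $M\ge0$ consider the equation
\begin{equation}\label{KM}
K_M:=|p|^2-\sigma^M|q|^2=\sum_{j=1}^d\Delta_jH_j .
\end{equation}
Here $H_j$ has assigned degree $n+Me-e_j$. It is to be a polynomial
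kernel in the first two variables, whose coefficient matrix is a kernel
in the others.

There is a Hermitian polynomial solution. Indeed, modulo right hand
sides of the correct degree we can cancel all factors $t_j$ from each
monomial of $K_M$. The monomials that remain are linearly independent on
the set $\bar w=1/z$, where $K_M$ vanishes.

Call $\eta\in X$ \emph{good for $M$} if \eqref{KM} has a solution that
is regular and definite at $(\eta,\eta)$. This is an open condition on
$\eta$. We show that for large $M$ every point is good.

Mixed points are good for every $M$: choose any $H_1,H_2$ definite at
$(\eta,\eta)$, and argue as in Case 1 of Section \ref{sec:proof}. For
$\eta\in\cD^{d-2}$ apply Lemma \ref{strict} to $r=p(\cdot,\cdot,\eta)$.
If $\eta\notin\T^{d-2}$, take $H_1=E_1$, $H_2=E_2$ and
\[
H_j=\frac{K_M-\Delta_1E_1-\Delta_2E_2}{\Delta_3+\dots+\Delta_d}\qquad
(j\ge3).
\]
At $(\eta,\eta)$ the numerator tends to $E_0$ as $M\to\infty$, so $\eta$
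is good for large $M$.

If $\eta\in\T^{d-2}$, start from a Hermitian polynomial solution
$K_0=\sum\Delta_jH_j$. By Lemma \ref{strict} we can make $H_1,H_2$
definite at $(\eta,\eta)$ by adding kernels in the first two variables.
Write $1-\sigma^M=\sum_{j\ge3}\Delta_jh_j$ with $h_j(\eta,\eta)=M$. Then
$K_M=\sigma^MK_0+(1-\sigma^M)|p|^2$ equals
\begin{multline*}
\sum_{j\le2}\Delta_j\bigl(\sigma^MH_j+(1-\sigma^M)E_j\bigr)\\
+\sum_{j\ge3}\Delta_j\bigl(\sigma^MH_j
+h_j(|p|^2-\Delta_1E_1-\Delta_2E_2)\bigr).
\end{multline*}
At $(\eta,\eta)$ the coefficient of $\Delta_j$ is $H_j$ for $j\le2$ and
$H_j+ME_0$ for $j\ge3$. So $\eta$ is again good for large $M$.

Since $K_{M+1}=K_M+\sigma^M(1-\sigma)|q|^2$, a point of $\cD^{d-2}$ that
is good for $M$ is good for $M+1$. By compactness one $M$ serves all of
$\cD^{d-2}$. Reflect kernels of degree $\alpha$, in all $d$ variables,
by $H\mapsto t^\alpha H(w^\#,z^\#)$. This changes the signs of $K_M$ and
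of each $\Delta_j$, and preserves definiteness. So $\eta^\#$ is good
whenever $\eta$ is, and all of $X$ is good for this $M$.

Divide \eqref{KM} by $\prod_{j\ge3}(1+t_j)^{n_j+M}$, normalize each
$H_j$ likewise according to its degree, and apply Lemma \ref{patch} to
the coefficient matrices. We obtain $\rho^NK_M\in\cC_{n+(M+N)e}$. Lemma
\ref{average} finishes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor}]
Every rational inner function on $\D^3$ has the form $\phi=\tilde p/p$
with $p$ free of zeros on $\D^3$ \cite[Theorem 5.2.5]{Ru69}. The first
assertion of (1) is then Theorem \ref{main}. For the second, write
$\rho^N(\rho+\sigma)/2=\sum v_\beta t^\beta$, where $v_\beta\ge0$ and
$v_0>0$. Divide the formula of Theorem \ref{mainfull} by $|p|^2$.
Substitute $T$ for $z$ and $T^*$ for $\bar w$, with adjoints on the
left. This gives
\[
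\sum_\beta v_\beta\|T^\beta\phi(T)x\|^2\le\|x\|^2
\]
for every vector $x$. So $\|\phi(T)\|\le v_0^{-1/2}$.

For (2) we use the usual lurking isometry. Stack the $\mathbf A_j$ of a
decomposition into one column $\mathbf A$, and let $Z$ multiply the
$j$th block by $z_j$. By \eqref{sos} there is a unitary matrix sending
$(p,Z\mathbf A)$ to $(\tilde p,\mathbf A)$. If $\alpha,\beta,\gamma,D$
are its blocks, then $\tilde p/p=\alpha+\beta Z(I-DZ)^{-1}\gamma$. The
left side is in lowest terms, so $p$ divides $\det(I-DZ)$.
\end{proof}

\begin{remark}\label{nobound}
The degree in Theorems \ref{main} and \ref{closed} cannot be bounded in
terms of $\deg p$. Let $\psi$ be as in Section \ref{sec:four}, and let
$m_r$ apply $z\mapsto(z+r)/(1+rz)$ to each coordinate, where $0<r<1$.
The functions $\psi\circ m_r^{-1}$ all have the same degree. If one
monomial $z^\alpha$ multiplied them all into the Schur-Agler class, then
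$m_r(z)^\alpha\psi(z)$ would be in that class for every $r$. Letting
$r\to1$ would put $\psi$ in it.
\end{remark}

\section{Questions}

\begin{question}
On the tridisk, is it enough to raise one of the three degrees when $p$
has boundary zeros?
\end{question}

\begin{question}
Is there a natural condition, like the invertibility condition in
\cite{K10}, that selects a unique decomposition at a given large degree?
\end{question}

\begin{question}
Does every rational inner function on $\D^4$ satisfy von Neumann's
inequality up to a constant depending on the function?
\end{question}

\section*{Notational index}

\begin{center}
\begin{tabular}{|l|l|}\hline
$X$, $\#$, mixed, $g^*f$, $t_j$, $\Delta_j$, $\rho$, $\sigma$ &
Notation \ref{not}\\
$\cC_n$, $\cR$, $[\cI]$ & Section \ref{sec:local}\\
$\cI$-positive & Definition \ref{def:pos}\\
$q$, $P$, $V$, $\cA_C$, $\pi_j$, $j$-line, toral &
Section \ref{sec:prelim}\\
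$\mathsf E$, $\ip\cdot\cdot_j$ & Equation \eqref{ip}\\
$L_C$, $\cI$ & Definition \ref{def:I}\\
$S$, $U_k$, $A_{jk}$ & Proposition \ref{faces}\\
$Q_j$, $\cI_j$ & Equation \eqref{Q}, Definition \ref{def:Ij}\\ \hline
\end{tabular}
\end{center}

\end{document}
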